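\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\cor}{{\rm cor}}
\newcommand{\Ih}{{\rm Ih}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\em Proof.} }
\newcommand{\fin}{$\;\;\Box$\par}

\begin{document}

\begin{center}
{\large\bf Milnor invariants of primes in Ihara theory:}\\
{\large\bf closed points, homotopy of Galois representations and multiple power residue symbols}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
Abstract: We define mod $m$ Milnor invariants of a Galois element acting on the pro-$l$ fundamental group of a projective line punctured at closed points ($m$ being a power of a prime $l$). We show that a mod $m$ Milnor invariant of primes of a number field, of any length, is the negative of a single Milnor invariant of a Frobenius element, of the same length. The punctures do not depend on the last prime, and their degrees are bounded in terms of $m$ and the length. Hirano and Morishita obtained such a formula, with rational punctures, for length three and $m=2,3$, under a Diophantine assumption when $m=3$. We also show that rational punctures do not suffice in general. The main tool is a local-global principle for an arithmetic analogue of link homotopy.}

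\sect{Introduction}

The absolute Galois group ${\rm Gal}_k$ of a number field $k$ acts on the pro-$l$ fundamental group of a punctured projective line much as a braid group acts on a free group ([I]). When the punctures are $k$-rational, Kodani, Morishita and Terashima ([KMT]) used this action to attach Milnor invariants $\mu_l(g;I)$ to an element $g\in\Gal_k$ and a multi-index $I$. They are Magnus coefficients of the longitudes of $g$.

There is a second family of arithmetic Milnor invariants. Morishita ([Mo1], [Mo2]) attached invariants $\mu_m(I)$ to a finite set of rational primes, regarded as a link. For $m=2$ and lengths $2$, $3$ and $4$, they give the Legendre symbol, the R\'edei symbol ([R]) and Amano's fourth multiple residue symbol ([A]). The triple invariant for $m=3$ over $\Q(\zeta_3)$ gives the triple cubic residue symbol ([AMM]).

Hirano and Morishita ([HM]) asked how the two families are related. For $l=2$ over $\Q$ and $l=3$ over $\Q(\zeta_3)$, they found three rational punctures, depending on $\p_1$ and $\p_2$, for which a Frobenius element $\sigma_{\p_3}$ satisfies
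$$\mu_l(\sigma_{\p_3};123)=-\mu_l(123)$$
([HM; Theorems 4.1.10, 4.2.14]). Finitely many $\p_3$ are excluded. For $l=3$ the result is conditional on a suitable solution of $x^3+\pi_1y^3=\pi_2z^3$, where $\p_i=(\pi_i)$. Shiraishi ([Sh]) expressed the same symbols by $l$-adic Galois dilogarithms, under the same Diophantine assumption. We know of no earlier comparison for longer multi-indices or other moduli.

Rational punctures correspond to pure braids. A component of the closure of a general braid is a cycle of strands, and its arithmetic counterpart is a Galois orbit of punctures, that is, a closed point of $\PP^1_k$. With closed points the question has the following answer (Theorem 4.2.1).

\medskip
{\em Let $F$ be a number field and $m$ a prime power. Put $k=F(\zeta_m)$ if $m>2$ and $k=F(\zeta_4)$ if $m=2$. Let $I=(i_1\cdots i_n)$ be a multi-index, possibly with repetitions, for which the Milnor invariant $\mu_m(I)$ of primes $\p_i$ of $F$ is defined $($Subsection $4.1)$. Then there are closed points $P_1,\dots,P_{n-1}$ of $\PP^1_k$ such that, for the punctures $\infty,P_1,\dots,P_{n-1}$ and $P_n=0$,
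$$\mu_m(\sigma_{\p_{i_n}};12\cdots n)=-\mu_m(I).$$
The same points serve for every choice of the last prime, without exception. Their degrees are bounded in terms of $m$ and $n$ alone.}
\medskip

The corresponding statement with rational punctures is false: it already fails for triple invariants mod $5$ over $\Q(\zeta_5)$ (Theorem 4.3.2). For $m=2$, the adjunction of $\zeta_4$ only serves to remove the real places. It is unnecessary for the R\'edei symbol, but we do not know whether it can always be avoided (Remark 4.2.3).

The invariant $\mu_m(I)$ is read off from a representation $\rho$ of $\Gal_k$ in a mod $m$ version of Milnor's link group ([Mi1]). We introduce elementary moves of such representations, modelled on a homotopy of one component of a link. The central result is that $\rho$ can be trivialized by moves if this is possible at every place (Theorem 2.3.2). Carrying out the moves over $k(t)$ gives a covering of $\PP^1$ with fibre $\rho$ at $0$ and trivial fibre at $\infty$. It takes the place of the dilogarithmic Heisenberg covering of [HM]. Two ingredients are borrowed. Deforming a Galois extension by corestricted Kummer classes is a standard device of inverse Galois theory (cf. [Sa], [B]), and replacing a repeated index by parallel copies is due to Milnor ([Mi2]). The arithmetic input consists of Poitou--Tate duality, with the usual choice of auxiliary primes to kill a dual Selmer group, and the multinorm principle of Pollio and Rapinchuk ([PR]).

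The paper is arranged as follows. Section 1 defines Milnor invariants of Galois elements for closed points. Section 2 introduces the moves and proves the local-global principle. Section 3 constructs the coverings. Section 4 proves the main theorem and discusses rational punctures.

\medskip\noindent
{\em Notation.} We fix a prime $l$ and a power $m>1$ of $l$, and put $\Lambda:=\mathbb{Z}/m\mathbb{Z}$ and $\zeta_a:=\exp(2\pi\sqrt{-1}/a)$. The $l$-adic cyclotomic character is $\chi_l$. Fields of definition have characteristic $0$, and homomorphisms and cocycles are continuous. For $K\ni\zeta_m$ and $u\in K^\times$, the character $\kappa_u:\Gal_K\to\Lambda$ is given by $g(u^{1/m})=\zeta_m^{\kappa_u(g)}u^{1/m}$. For a finite $\Lambda$-module $M$ we put $M^*:={\rm Hom}(M,\Lambda)$. Finally $[a,b]:=aba^{-1}b^{-1}$.

\sect{1. Mod $m$ Milnor invariants of Galois elements for closed points}

This section recalls the group which carries the Milnor invariants without repeated indices, and extends the definitions of [KMT] and [HM] to punctures which need not be rational.

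\head{1.1. The mod $m$ Milnor group.} Let $G=G_r$ be the group with generators $x_1,\dots,x_r$ and relations
$$x_i^m=1,\qquad [x_i,wx_iw^{-1}]=1\quad (1\le i\le r,\ w\mbox{ any word}).$$
The normal closure $N_i$ of $x_i$ is abelian and killed by $m$. Conjugation makes it a module over $R_i:=\Lambda[G/N_i]$, and we have a surjection
$$R_i\longrightarrow N_i,\qquad 1\mapsto x_i. \leqno{(1.1.1)}$$
We write $N_i$ additively when convenient. We have $G=N_1\cdots N_r$ and $G=N_r\rtimes G_{r-1}$.

Let ${\cal A}_r$ be the quotient of the non-commutative polynomial ring $\Lambda\langle X_1,\dots,X_r\rangle$ by the monomials in which a variable is repeated. The ideal generated by $X_i$ has square zero. Hence $x_i\mapsto1+X_i$ defines a homomorphism $\theta:G\to{\cal A}_r^\times$. We write
$$\theta(w)=1+\sum_J\mu(J;w)X_J,$$
where $J=(j_1\cdots j_e)$ runs over the non-empty multi-indices without repetition, $|J|:=e$ and $X_J:=X_{j_1}\cdots X_{j_e}$. The next lemma is the mod $m$ form of results of Milnor ([Mi1]).

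\head{Lemma 1.1.2.} (1) {\em The map $\theta$ is injective, so $G$ is a finite $l$-group. An element $w$ lies in $N_i$ if and only if $\mu(J;w)=0$ for all $J$ not containing $i$.}\\
(2) {\em The centralizer of $x_i$ is $N_i$.}\\
(3) {\em The central subgroup $Z:=N_1\cap\dots\cap N_r$ consists of the $w$ with $\mu(J;w)=0$ for $|J|<r$. If $x_i'$ is a conjugate of $x_i$ for each $i$, then $x_i\mapsto x_i'$ defines an automorphism of $G$ which is the identity on $Z$.}
\pf (1) For $i<r$, the operator $x_i-1$ maps $N_r$ into the submodule $N_r\cap N_i$ and kills that submodule. So $N_r$ is an ${\cal A}_{r-1}$-module, with $X_i$ acting as $x_i-1$, and it is generated by $x_r$. For $a=\sum c_ww\in\Lambda[G_{r-1}]$ we have
$$\theta(a\cdot x_r)=1+\sum c_w\theta(w)X_r\theta(w)^{-1}.$$
The part of the right side ending in $X_r$ is $\theta(a)X_r$. If it vanishes, then $\theta(a)=0$ and so $a\cdot x_r$ is trivial. Thus $\theta$ is injective on $N_r$, and hence on $G$ by induction on $r$. The second assertion is the injectivity for $G/N_i\simeq G_{r-1}$.

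(2) We may take $i=r$. If $w\in G_{r-1}$ commutes with $x_r$, then $\theta(w)X_r=X_r\theta(w)$, and so $\theta(w)=1$.

(3) The description of $Z$ follows from (1). The $x_i'$ satisfy the defining relations, and they generate the $l$-group $G$ because they do so modulo $[G,G]$. The resulting automorphism is compatible with the endomorphism $X_i\mapsto\theta(x_i')-1=X_i+(\mbox{higher terms containing }X_i)$ of ${\cal A}_r$, which fixes the monomials of degree $r$. \fin

\head{1.2. Milnor invariants of a Galois element.} Let $k$ be a number field containing $\zeta_m$. A {\em configuration} is a sequence $(P_1,\dots,P_r)$ of distinct closed points of $\PP^1_k\setminus\{0,\infty\}$, viewed as $\Gal_k$-orbits in $\overline{k}$. Put $n:=r+1$, $P_n:=\{0\}$ and $A:=\{\infty\}\cup P_1\cup\dots\cup P_n$. The maximal pro-$l$ extension $M_A$ of $\overline{k}(t)$ unramified outside $A$ is Galois over $k(t)$. Put $\Pi:=\Gal(M_A/\overline{k}(t))$.

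Fix a $\overline{k}(t)$-embedding of $M_A$ into the field of Puiseux series in $1/t$. The action on coefficients gives a section $s_\infty:\Gal_k\to\Gal(M_A/k(t))$, and the {\em Ihara representation} is $\Ih(g)(f):=s_\infty(g)fs_\infty(g)^{-1}$ for $f\in\Pi$. A pro-$l$ path $\gamma$ from $\infty$ to $0$ amounts to an embedding of $M_A$ into the Puiseux series in $t$. It gives a second section $s_\gamma$. As $\gamma$ varies, $s_\gamma$ runs over its $\Pi$-conjugacy class. As in [HM; (1.1.4)], the {\em longitude} of $g$ at $P_n$ is
$$f(g):=s_\infty(g)s_\gamma(g)^{-1}\in\Pi.$$

A {\em meridian} at $b\in A\setminus\{\infty\}$ is a generator $\delta_b$ of an inertia group over $b$ which multiplies $(t-b)^{1/l^e}$ by $\zeta_{l^e}$ for all $e$. Any system $(\delta_b)$ of meridians is a basis of the free pro-$l$ group $\Pi$. We call it {\em coherent} if, for all $b,b'$ in the same $P_i$, there is $g\in\Gal_k$ with $\Ih(g)(\delta_b)=\delta_{b'}^{\chi_l(g)}$. To obtain one, choose a meridian at one point $b_0$ of each $P_i$ and put
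$$\delta_b:=\Ih(g_b)(\delta_{b_0})^{1/\chi_l(g_b)},\quad\mbox{where } g_b(b_0)=b,\ g_{b_0}=1. \leqno{(1.2.1)}$$

A coherent system defines a homomorphism $\phi:\Pi\to G_r$ by $\phi(\delta_b)=x_i$ for $b\in P_i$ $(i\le r)$ and $\phi(\delta_0)=1$. For $J=(j_1\cdots j_e)$ as in 1.1, we define the {\em mod $m$ Milnor number}
$$\mu_m(g;Jn):=\mu(J;\phi(f(g))). \leqno{(1.2.2)}$$
It is the sum of the Magnus coefficients of $f(g)$ for the words $(b_1\cdots b_e)$ with $b_1\in P_{j_1},\dots,b_e\in P_{j_e}$. For rational $P_i$ the coherence condition is empty, and (1.2.2) is the Milnor number of [HM; (1.3.4)].

We call the configuration {\em unlinked} if $\phi\circ\Ih(g)=\phi$ for all $g\in\Gal_k$. For rational $P_i$ this means, by Lemma 1.1.2, that all Milnor numbers with distinct indices in $\{1,\dots,r\}$ vanish.

\head{Proposition 1.2.3.} {\em Being unlinked does not depend on the coherent system. Suppose that the configuration is unlinked and that $\mu_m(g;Jn)=0$ for $|J|<r$. Then all the numbers $\mu_m(g;Jn)$ are independent of the coherent system and of $\gamma$, and they depend only on the conjugacy class of $g$.}
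\pf Suppose that $\phi$ is invariant, and let $(\delta_b')$ be another coherent system, defining $\phi'$. Since $\chi_l\equiv1$ mod $m$, the element $\phi(\delta_b')$ is the same conjugate $x_i'$ of $x_i$ for all $b\in P_i$. So $\phi=\alpha\circ\phi'$, with $\alpha$ the automorphism of Lemma 1.1.2 (3). Hence $\phi'$ is invariant, and $\phi'(f(g))=\phi(f(g))$ whenever $\phi(f(g))\in Z$.

Next, $\phi$ extends to a homomorphism $\tilde\phi$ on $\Gal(M_A/k(t))$ which kills $s_\infty(\Gal_k)$, and $\phi(f(g))=\tilde\phi(s_\gamma(g))^{-1}$. Changing $\gamma$ or conjugating $g$ only conjugates this element, which is central by assumption. \fin

\medskip
In this situation we call $\mu_m(g;12\cdots n)$ the {\em mod $m$ Milnor invariant} of $g$.

\sect{2. Homotopy of Galois representations}

Throughout this section $K$ is a field containing $\zeta_m$, and a {\em representation} is a homomorphism $\rho:\Gal_K\to G=G_r$. We define moves of representations and prove a local-global principle for them.

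\head{2.1. Elementary moves.} Through $\rho$, the group $\Gal_K$ acts on $N_i$ and $R_i$, and the action depends only on $\rho$ mod $N_i$. For a cocycle $z\in Z^1(K,N_i)$, the map $z\rho:g\mapsto z(g)\rho(g)$ is again a representation.

\head{Definition 2.1.1.} The passage from $\rho$ to $z\rho$ is an {\em $i$-move} if $[z]$ lies in the image of the map $H^1(K,R_i)\to H^1(K,N_i)$ induced by (1.1.1). We call $\rho$ {\em null-homotopic} if finitely many moves join it to the trivial representation.

\medskip
The inverse of a move is a move. Moves are preserved by conjugation in $G$, by extension of $K$, and by the inclusion $G_{r-1}\subset G_r$. Cohomologous cocycles give conjugate representations.

Let $L/K$ be the extension cut out by $\rho$ mod $N_i$. Then $R_i$ is free over $\Lambda[\Gal(L/K)]$, with a basis of coset representatives $d\in G/N_i$. Shapiro's lemma and Kummer theory give
$$\bigoplus_dL^\times/L^{\times m}\stackrel{\sim}{\longrightarrow}H^1(K,R_i),\qquad (u_d)\mapsto\sum_d\cor_{L/K}(\kappa_{u_d}d). \leqno{(2.1.2)}$$
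So $z$ defines an $i$-move exactly when $[z]$ is a sum of classes $\cor_{L/K}(\kappa_ue)$ with $u\in L^\times$ and $e\in N_i$. Kummer theory also gives
$$H^1(K,M)=K^\times\otimes M\quad\mbox{for a finite $\Lambda$-module $M$ with trivial action.} \leqno{(2.1.3)}$$
In particular, a representation with image in $N_i$ is one $i$-move away from the trivial one.

\head{Lemma 2.1.4.} {\em Let $K$ be a non-archimedean local field whose residue field has $q$ elements. Then $\rho$ is null-homotopic, in at most $r$ moves, in each of the following cases.}\\
(1) {\em $\rho$ is unramified.}\\
(2) {\em $l\nmid q$, and for a generator $\tau$ of the pro-$l$ inertia group, a Frobenius lift $\sigma$ and distinct indices $j_1,\dots,j_d$, we have}
$$\rho(\tau)=x_{j_1}\cdots x_{j_d},\qquad \rho(\sigma)\in N_{j_1}\cap\dots\cap N_{j_d}.$$
\pf (1) A cocycle of $\widehat{\mathbb{Z}}$ in $R_i$ can take any value on the generator. So multiplying the image of the Frobenius by an element of $N_i$ is a move, and $G=N_1\cdots N_r$.

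(2) For $d=1$ the image lies in $N_{j_1}$. For $d\ge2$ we reduce $d$ by one move. Put $j:=j_1$ and $w:=\rho(\tau)$. The maximal pro-$l$ quotient of $\Gal_K$ is generated by $\sigma,\tau$ with the single relation $\sigma\tau\sigma^{-1}=\tau^q$. Since $\rho(\sigma)$ commutes with $w$, we have $w^{q-1}=1$. For $a\le d$, the lowest part of $(\theta(w)-1)^a$ is the sum of all monomials of degree $a$ in $X_{j_1},\dots,X_{j_d}$. Comparing degrees in $\theta(w)^{q-1}=1$, we get ${q-1\choose a}=0$ in $\Lambda$ for $1\le a\le d$.

Let $\bar w$ be the image of $w$ in $G/N_j$, and put
$$b:=\sum_{a>d}{q-1\choose a}(\bar w-1)^{a-2}\in R_j,\quad\mbox{so that}\quad(\bar w-1)b=1+\bar w+\dots+\bar w^{q-2}.$$
In $R_j\rtimes(G/N_j)$ we then have
$$(b,1)(-1,\bar w)(b,1)^{-1}=(-1-(\bar w-1)b,\ \bar w)=(-1,\bar w)^q.$$
Hence $\tau\mapsto-1$, $\sigma\mapsto b$ is a cocycle in $R_j$. The corresponding move gives $\tau\mapsto x_{j_2}\cdots x_{j_d}$ and $\sigma\mapsto(b\cdot x_j)\rho(\sigma)$. Now $b$ is divisible by $(\bar w-1)^{d-1}$. This acts on $N_j$ as a sum of products in which each of $x_{j_2}-1,\dots,x_{j_d}-1$ occurs. So $b\cdot x_j\in N_{j_2}\cap\dots\cap N_{j_d}$, as required. \fin

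\head{2.2. Approximation of local moves.} Let $k\ni\zeta_m$ be a number field, and let $K$ be $k$ or $k(t)$. A place of $k(t)$ means a closed point of $\PP^1_k$. We write $D_v$ for a decomposition group at $v$ and $\rho_v:=\rho|_{D_v}$. We say that $\rho$ has {\em type $i$} at $v$ if $\rho(D_v)\subset N_i$.

\head{Lemma 2.2.1.} {\em Let $L/K$ be a finite Galois extension, and $T$ a finite set of places of $K$ containing the ramified and the archimedean ones. If $K=k(t)$, assume that $\infty\in T$ splits completely in $L$. Prescribe a class in $L_{\mathfrak q}^\times/L_{\mathfrak q}^{\times m}$ for each place ${\mathfrak q}$ over $T$. Then some $u\in L^\times$ has these classes, and its divisor outside $T$ is congruent mod $m$ to a prime divisor lying over a place $P\notin T$ which splits completely in $L$. If $K=k(t)$, we can bound $\deg P$ in terms of $m$, $[L:K]$ and $\deg T$.}
\pf By weak approximation, some $u_0\in L^\times$ has the prescribed classes. We take $u=u_0h$, where $h$ is a local $m$-th power over $T$.

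Let $K=k$. Take a sufficiently large modulus supported over $T$, including the real places. The ray class of the prime-to-$T$ part of $(u_0)$ contains a prime of degree one. This gives $h$.

Let $K=k(t)$. Since $\infty$ splits, $L$ is the function field of a geometrically connected smooth projective curve $Y/k$. Its genus $g_Y$ is bounded by the Riemann--Hurwitz formula. Let ${\mathfrak m}$ be the reduced divisor over $T$. Adding a multiple of a fibre over a rational point outside $T$, we find a divisor ${\mathfrak d}$ supported outside $T$, congruent there to ${\rm div}(u_0)$ mod $m$, with
$$2g_Y<\deg({\mathfrak d}-{\mathfrak m})\le2g_Y+m[L:K].$$
Then ${\mathfrak d}-{\mathfrak m}$ is non-special and very ample. So the functions $h$ with ${\rm div}(h)\ge-{\mathfrak d}$ and $h|_{\mathfrak m}=1$ form a non-empty affine space $H$. The effective divisor ${\mathfrak P}_h:={\rm div}(h)+{\mathfrak d}$ is disjoint from ${\mathfrak m}$. To contain one given geometric point of $Y\setminus{\mathfrak m}$, or two distinct ones, is an affine condition on $h$ of codimension one or two, respectively.

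It follows that the total space of the ${\mathfrak P}_h$, which is finite over $H$, is an affine bundle over $Y\setminus{\mathfrak m}$, and hence integral. It also follows that the $h$ for which ${\mathfrak P}_h$ contains two distinct geometric points of one fibre of $Y\to\PP^1$ lie in a proper closed subset of $H$. By Hilbert's irreducibility theorem, ${\mathfrak P}_h$ is a prime divisor for some $h\in H(k)$ outside this subset. It has the same degree $\deg{\mathfrak d}$ as its image $P$, so $P$ splits completely. \fin

\head{Proposition 2.2.2.} {\em Let $\rho$ be a representation of $\Gal_K$, unramified outside a finite set $T$. For $v\in T$, let $\psi_v$ be obtained from $\rho_v$ by at most $c$ moves. If $K=k$, assume that $T$ contains the places over $l\infty$. If $K=k(t)$, assume that $\infty\in T$ and that $\rho_\infty$ and $\psi_\infty$ are trivial.}\\
(1) {\em At most $rc$ moves lead from $\rho$ to a representation $\rho^*$ such that $\rho^*_v$ is conjugate to $\psi_v$ for $v\in T$, and $\rho^*$ has some type at each ramified place outside $T$.}\\
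(2) {\em Suppose that $K=k(t)$, that $\rho$ is surjective, and that each $\psi_v$ is obtained by one $i$-move, with $i$ fixed. Then we can arrange that $\rho^*$ ramifies at exactly one place outside $T$, and that it sends the meridians there to conjugates of $x_i$.}\\
{\em For $K=k(t)$, the total degree of the new ramified places is in both cases bounded in terms of $m$, $r$, $c$ and $\deg T$.}
\pf Suppose first that each $\psi_v$ is obtained by one $i$-move, given by a class in $H^1(K_v,R_i)=\bigoplus_d\prod_{{\mathfrak q}|v}L_{\mathfrak q}^\times/L_{\mathfrak q}^{\times m}$, with $L$ as in (2.1.2). For each $d$, choose $u_d$ and a place $P_d$ by Lemma 2.2.1. Let $\rho^*=z\rho$ be the move given by $(u_d)$. It has the required restrictions on $T$, and it is unramified outside $T$ and the $P_d$. Since $P_d$ splits completely in $L$, the representation $\rho^*$ has type $i$ there.

If $\rho$ is surjective, there is only one $u=u_d$. By the double coset formula, $z$ sends a meridian at $P_d$ to $\sum_{h\in G/N_i}e_h\,h\cdot x_i$, where the $e_h$ are the orders of $u$ at the places over $P_d$. Mod $m$, one of them is $1$ and the others are $0$. This proves (2).

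For (1), insert trivial moves so that every local chain consists of a $1$-move, \dots, an $r$-move, repeated $c$ times. For $K=k(t)$, use only trivial moves at $\infty$. Apply the first paragraph $rc$ times. After each step, add the new places to $T$ and prescribe trivial moves at them from then on. \fin

\head{2.3. The local-global principle.} Let $r\ge2$. Put $G':=G_{r-1}$ and $M:=N_r$, and for $i<r$ put $N_i':=N_i\cap G'$ and $M_i:=M\cap N_i$. The group $N_i'$ is the normal closure of $x_i$ in $G'$. It acts trivially on $M_i$ and on $M/M_i$.

Let $V_0:=R_r=\Lambda[G']\to M$ be the surjection (1.1.1). For $1\le i<r$, choose a surjection $V_i\to M_i$ from a free $\Lambda[G'/N_i']$-module of finite rank. Put
$$V:=V_0\oplus\dots\oplus V_{r-1},\qquad Q:={\rm Ker}(V\to M),\qquad Q_i:=Q\cap(V_0\oplus V_i).$$

\head{Lemma 2.3.1.} {\em Let $\xi\in H^1(G',Q^*)$. Suppose that the image of $\xi$ in $H^1(\langle x_i,x\rangle,Q_i^*)$ vanishes for every $i<r$ and every conjugate $x$ of $x_i$ in $G'$. Then $\xi=0$.}
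\pf Choose a cocycle, also written $\xi$. The group
$$E:=\{(p,g)\in V^*\rtimes G'\ |\ p|_Q=\xi(g)\}$$
is an extension of $G'$ by $M^*$. Let $E_i$ be the kernel of $E\to V_i^*\rtimes(G'/N_i')$. It is normal in $E$ and maps into $N_i'$. So $E_i\cap M^*=(M/M_i)^*$ is central in $E_i$.

Let $D=\langle x_i,x\rangle$. By assumption there is $p\in(V_0\oplus V_i)^*$ such that $\xi(g)$ and $gp-p$ agree on $Q_i$ for all $g\in D$. Since $V=Q+(V_0\oplus V_i)$, they glue to a cocycle $D\to V^*$. Its values vanish on $V_i$, because $D$ acts trivially on $V_i$. Thus the inclusion of the abelian group $D$ in $G'$ lifts to a homomorphism $D\to E_i$.

Two elements of $E_i$ with the same image in $G'$ differ by a central element killed by $m$. So any $\tilde x_i\in E_i$ over $x_i$ satisfies $\tilde x_i^m=1$ and commutes with every element of $E_i$ over a conjugate of $x_i$. In particular, it commutes with all its conjugates in $E$. By the presentation of $G'$, the assignment $x_i\mapsto\tilde x_i$ extends to a section $g\mapsto(\eta(g),g)$ of $E\to G'$, and this section maps $N_i'$ into $E_i$.

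The cocycle $\eta\in Z^1(G',V^*)$ lifts $\xi$. For $i\ge1$ its $V_i^*$-component vanishes on $N_i'$, so it comes from $G'/N_i'$. As $V_i^*$ is free over $\Lambda[G'/N_i']$ and $V_0^*$ is free over $\Lambda[G']$, every component of $\eta$ is a coboundary. \fin

\medskip
We shall use the following two theorems.

\medskip\noindent
$\bullet$ {\em Poitou--Tate duality} ([NSW; (8.6.10)]). Let $S$ be a finite set of places of $k$ containing those over $l\infty$, and let $\Gamma_S$ be the Galois group of the maximal extension of $k$ unramified outside $S$. For a finite $\Lambda[\Gamma_S]$-module $Q$, the sequence
$$H^1(\Gamma_S,Q)\to\bigoplus_{v\in S}H^1(k_v,Q)\stackrel{\beta}{\to}H^1(\Gamma_S,Q^*)^*\to H^2(\Gamma_S,Q)\to\bigoplus_{v\in S}H^2(k_v,Q)$$
is exact, where $\beta$ is given by the sum of the local duality pairings.

\medskip\noindent
$\bullet$ {\em The multinorm principle} ([PR]). Let $L$ and $L'$ be finite Galois extensions of a number field $L_0$ with $L\cap L'=L_0$. If $u\in L_0^\times$ is the product of the norms of an id\`ele of $L$ and an id\`ele of $L'$, then $u\in{\rm N}_{L/L_0}(L^\times)\,{\rm N}_{L'/L_0}({L'}^\times)$.

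\head{Theorem 2.3.2.} {\em Let $k\ni\zeta_m$ be a number field. A representation $\rho:\Gal_k\to G_r$ is null-homotopic if and only if $\rho_v$ is null-homotopic for every place $v$. If $c$ moves suffice at every place, then the number of moves needed for $\rho$ is bounded in terms of $r$ and $c$.}
\pf The necessity is clear. We prove the sufficiency by induction on $r$. The case $r=1$ follows from (2.1.3), so let $r\ge2$.

\medskip
{\em Step 1. Auxiliary primes.} For each $i<r$ and each conjugate $x$ of $x_i$ in $G'$, choose a prime $v=v(i,x)\nmid l$ with $\rho_v$ trivial, all these primes being distinct. Since $k_v^\times/k_v^{\times m}\simeq\Lambda^2$, there is a ramified representation of $D_v$ with image $\langle x_i,x\rangle\subset N_i$. It is one move away from $\rho_v$. Apply Proposition 2.2.2 (1) with these targets, and with the trivial target at the places which are ramified for $\rho$ or divide $l\infty$. We may thus assume:

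\smallskip\noindent
(a) $\rho_v$ is trivial for $v|l\infty$, and $\rho$ has some type at each ramified place;\\
(b) $\rho$ is ramified at $v(i,x)$, and $\rho(D_{v(i,x)})$ is conjugate to $\langle x_i,x\rangle$.
\smallskip

Let $\rho'$ be the composite of $\rho$ with the retraction $G\to G'$. It is onto $G'$ by (b). By (a) and Lemma 2.1.4 (1), it is null-homotopic in $G'$ at every place, in at most $r$ moves. By induction it is null-homotopic. Write $\rho=z\rho'$ with $z\in Z^1(k,M)$. It remains to join $\rho'$ to $\rho$, and we do so by $2r-1$ moves.

\medskip
{\em Step 2. Lifting $z$ to $V$.} Let $L'$ be the field cut out by $\rho'$. Let $T$ be the set of places which are ramified for $\rho$ and do not split completely in $L'$. At each $v\in T$, choose a type $i(v)$ of $\rho$. Then $i(v)<r$. We take $i(v)=i$ for $v=v(i,x)$.

Let $\Sigma_0$ consist of the remaining ramified places and the places over $l\infty$. They split completely in $L'$. The group $H^1(\Gamma_{T\cup\Sigma_0},Q^*)$ is finite. So, by Chebotarev's theorem, there is a finite set $\Sigma\supset\Sigma_0$ of places split completely in $L'$ such that every class in this group which vanishes at $\Sigma$ vanishes on $\Gal_{L'}$. Put $S:=T\cup\Sigma$ and
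$${\cal L}:=\bigoplus_{v\in\Sigma}H^1(k_v,Q)\ \oplus\ \bigoplus_{v\in T}{\rm Im}\big(H^1(k_v,Q_{i(v)})\to H^1(k_v,Q)\big).$$

Let $\xi\in H^1(\Gamma_S,Q^*)$ be orthogonal to ${\cal L}$. By local duality, $\xi$ vanishes at $\Sigma$, and its image in $H^1(k_v,Q_{i(v)}^*)$ vanishes for $v\in T$. The first property shows that $\xi$ is unramified outside $T\cup\Sigma_0$, and then that it comes from $H^1(G',Q^*)$. Inflation is injective on $H^1$, so the second property, (b) and Lemma 2.3.1 give $\xi=0$. Hence $\beta({\cal L})=H^1(\Gamma_S,Q^*)^*$, and Poitou--Tate duality yields
$$H^2(\Gamma_S,Q)\hookrightarrow\bigoplus_{v\in S}H^2(k_v,Q),\qquad H^1(\Gamma_S,Q)\twoheadrightarrow\Big(\bigoplus_{v\in S}H^1(k_v,Q)\Big)\Big/{\cal L}. \leqno{(2.3.2.1)}$$

For $v\in T$, the cocycle $z|_{D_v}$ takes values in $M_{i(v)}$, and $D_v$ acts trivially on $V_{i(v)}$. By (2.1.3) it lifts to a class $\omega^v\in H^1(k_v,V_{i(v)})$. For $v\in\Sigma$ it lifts in the same way to $\omega^v\in H^1(k_v,V_0)$. By the injectivity in (2.3.2.1), $[z]$ lifts to a class $\omega\in H^1(\Gamma_S,V)$. The differences $\omega|_{D_v}-\omega^v$ come from $H^1(k_v,Q)$. By the surjectivity in (2.3.2.1), we can change $\omega$ so that they come from $H^1(k_v,Q_{i(v)})$ for $v\in T$. Writing $\omega=(\omega_0,\dots,\omega_{r-1})$ with $\omega_j\in H^1(\Gamma_S,V_j)$, we then have
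$$\omega_j|_{D_v}=0\quad\mbox{for } v\in T\mbox{ and } j\ne0,\,i(v). \leqno{(2.3.2.2)}$$

\medskip
{\em Step 3. The moves.} For $1\le j<r$, let $z_j\in Z^1(k,M_j)$ represent the image of $\omega_j$. Put $\rho^{(0)}:=\rho'$ and $\rho^{(j)}:=z_j\rho^{(j-1)}$. The class $\omega_0$ shows that $\rho$ is obtained from $\rho^{(r-1)}$ by an $r$-move. We claim that $\rho^{(j)}$ is obtained from $\rho^{(j-1)}$ by a $j$-move followed by an $r$-move.

Let $L$ be cut out by $\rho^{(j-1)}$ mod $N_j$, and let $L_0\subset L\cap L'$ be cut out by $\rho'$ mod $N_j'$. If $v\in T$ and $i(v)=j$, then $\rho^{(j-1)}_v$ is conjugate to $\rho'_v$ by (2.3.2.2), so $v$ splits completely in $L$. Taking $v=v(j,x_j)$, we see that the normal subgroup $\rho'(\Gal_L)$ of $G'$ contains $x_j$. So it equals $N_j'$, which means that $L\cap L'=L_0$.

As in (2.1.2), we have $\omega_j=\sum_e\cor_{L_0/k}(\kappa_{u_e}e)$, where $e$ runs over a basis of $V_j$ and $u_e\in L_0^\times$. Note that $\Gal(L'/L_0)=N_j'$ is abelian and killed by $m$. At a place of $L_0$ over $v$, the element $u_e$ is a local norm from $L$ or from $L'$, as follows.
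\begin{itemize}
\item If $v\in\Sigma$, then $v$ splits completely in $L'$.
\item If $v\in T$ and $i(v)=j$, then $v$ splits completely in $L$.
\item If $v\in T$ and $i(v)\ne j$, then $u_e$ is a local $m$-th power by (2.3.2.2). It is a norm from $L'$ by local class field theory.
\item If $v\notin S$, then $L'$ is unramified at $v$, and the order of $u_e$ is divisible by $m$. So $u_e$ is a norm from $L'$.
\end{itemize}
The multinorm principle gives $u_e={\rm N}_{L/L_0}(a_e)\,{\rm N}_{L'/L_0}(a_e')$. Let $\bar e\in M_j$ be the image of $e$. By the transitivity of corestriction, $z_j=y+y'$ for cocycles $y,y'$ in $M_j=N_j\cap N_r$ with
$$[y]=\sum_e\cor_{L/k}(\kappa_{a_e}\bar e),\qquad[y']=\sum_e\cor_{L'/k}(\kappa_{a_e'}\bar e).$$
So $y\rho^{(j-1)}$ is obtained from $\rho^{(j-1)}$ by a $j$-move. It is still congruent to $\rho'$ mod $N_r$, so $y'$ defines an $r$-move from it to $\rho^{(j)}$. \fin

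\sect{3. Coverings of $\PP^1$ with Milnor group}

In this section $k\ni\zeta_m$ is a number field, and $\rho:\Gal_k\to G_r$ is null-homotopic in $c$ moves. We turn the null-homotopy into a covering of $\PP^1_k$ and compute the longitudes from it.

\head{3.1. Construction of the covering.} The fibre at $0$ is produced by approximation. A second round of moves then collects all branch points of type $i$ into one closed point.

\head{Theorem 3.1.1.} {\em There is a surjective representation $\tilde\rho:\Gal_{k(t)}\to G_r$ with the following properties.}\\
(1) {\em It is trivial on $D_\infty$.}\\
(2) {\em It is unramified at $0$, and its specialization there is conjugate to $\rho$.}\\
(3) {\em It ramifies at exactly $r$ closed points $P_1,\dots,P_r$, and it sends the meridians at $P_i$ to conjugates of $x_i$.}\\
(4) {\em The degrees of the $P_i$ are bounded in terms of $m$, $r$ and $c$.}
\pf Choose $a\in k^\times$ of order $m$ in $k^\times/k^{\times m}$. Apply Proposition 2.2.2 (1) to the trivial representation of $\Gal_{k(t)}$ and $T_0:=\{\infty,0,1,\dots,r\}$. The target is trivial at $\infty$. At $0$ it is the inflation of $\rho$ to $\Gal_{k((t))}$. At $t=i$ it is $\kappa_ax_i$, which is unramified with image $\langle x_i\rangle$.

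The resulting representation satisfies (1) and (2). The conditions at $1,\dots,r$ force it to be surjective. Its ramified places lie outside $T_0$, and we can divide them into disjoint sets $B_1,\dots,B_r$ so that it has type $i$ on $B_i$.

For $i=1,\dots,r$ in turn, apply Proposition 2.2.2 (2), with $T$ the union of $T_0$ and all the places ramified at that stage. On $B_i$ take the $i$-move to the trivial representation, and elsewhere take the trivial move. This removes the ramification on $B_i$ and creates one ramified place $P_i$ as in (3). The other local representations on $T$ are preserved up to conjugacy, and hence so is the surjectivity. The bound (4) follows from that in Proposition 2.2.2. \fin

\head{3.2. The longitudes.} We apply Subsection 1.2 to the points $P_i$ of Theorem 3.1.1.

\head{Theorem 3.2.1.} {\em The configuration $(P_1,\dots,P_r)$ is unlinked. For a suitable coherent system of meridians and a suitable path $\gamma$, we have}
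$$\phi(f(g))=\rho(g)^{-1}\quad\mbox{\em for all } g\in\Gal_k.$$
\pf The representation $\tilde\rho$ factors through $\Gal(M_A/k(t))$, and it kills $s_\infty(\Gal_k)$ by (1). So $\tilde\rho|_\Pi$ is surjective and invariant under $\Ih(\Gal_k)$. By (3) and the surjectivity, we can choose a meridian at one point of $P_i$ with image exactly $x_i$. Since $\chi_l\equiv1$ mod $m$, all the meridians (1.2.1) at $P_i$ then have image $x_i$. Also $\tilde\rho(\delta_0)=1$. Hence $\phi=\tilde\rho|_\Pi$, and the configuration is unlinked.

By (2), $\tilde\rho\circ s_\gamma$ is conjugate to $\rho$. Changing $\gamma$, we make it equal to $\rho$. Then $\phi(f(g))=\tilde\rho(s_\infty(g))\,\tilde\rho(s_\gamma(g))^{-1}=\rho(g)^{-1}$. \fin

\sect{4. Multiple power residue symbols in Ihara theory}

We now describe Milnor invariants of primes by representations in $G_r$, prove the main theorem, and examine what can be done with rational punctures.

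\head{4.1. Mod $m$ Milnor invariants of primes.} Let $F$ be a number field. Put $m':=m$ if $m>2$ and $m':=4$ if $m=2$, and let $k:=F(\zeta_{m'})$. Let $S=\{\p_1,\p_2,\dots\}$ be a finite set of primes of $F$ with $q_i:={\rm N}\p_i\equiv1$ mod $m'$. They split completely in $k$. In a decomposition group over $\p_i$, fix an element $\tau_i$ of the inertia group generating its maximal pro-$l$ quotient, and a Frobenius lift $\sigma_{\p_i}$. Both lie in $\Gal_k$.

Let $I=(i_1\cdots i_n)$ be a multi-index with $r:=n-1\ge1$. Let $w_i\in G_r$ be the product, in decreasing order of $j$, of the $x_j$ with $j\le r$ and $i_j=i$. Let $d_i$ be the number of its factors.

\head{Definition 4.1.1.} A {\em R\'edei representation} for $(i_1\cdots i_r)$ is a homomorphism $\rho:\Gal_F\to G_r$, unramified at the finite primes other than $\p_{i_1},\dots,\p_{i_r}$, such that
$$\rho(\tau_{i_j})=w_{i_j},\qquad\rho(\sigma_{\p_{i_j}})\in N_j\qquad(1\le j\le r).$$
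Given such a $\rho$, we say that the Milnor invariant for $I$ is {\em defined} if $\rho(\sigma_{\p_{i_n}})\in Z$, and we put
$$\mu_m(I):=\mu(12\cdots r;\rho(\sigma_{\p_{i_n}})).$$
The root of unity $\zeta_m^{\mu_m(I)}$ is the multiple $m$-th power residue symbol.

\medskip
If $i_1,\dots,i_r$ are distinct, then $w_{i_j}=x_j$, and the condition $\rho(\sigma_{\p_{i_j}})\in N_j$ is automatic by Lemma 1.1.2 (2). If $l$ does not divide the narrow class number of $F$, then the $\tau_{i_j}$ generate the relevant pro-$l$ Galois group, and $\rho$ is unique. In general $\rho$ is part of the data. It does not involve the choice of $\p_{i_n}$.

We check that this definition includes the usual ones. Suppose that the Galois group of the maximal pro-$l$ extension of $F$ unramified outside $S$ and the infinite places has the pro-$l$ presentation
$$\langle\,t_i\ |\ t_i^{q_i-1}[t_i,y_i]=1\,\rangle,\qquad t_i\mapsto\tau_i,\quad y_i\mapsto\sigma_{\p_i}.$$
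By Koch's theorem this holds for $F=\Q$ ([Ko], [Mo2; Theorem 7.4]). Morishita's Milnor number for $Ji$ is the coefficient of $T_J$ in the mod $m$ Magnus expansion $t_a\mapsto1+T_a$ of $y_i$. We denote it for the moment by $\mu_m'(Ji)$, with $\mu_m'(i):=0$.

\head{Proposition 4.1.2.} {\em Assume that $\mu_m'(J)=0$ for every rearrangement $J$ of a proper subsequence of $I$, and that ${q_i-1\choose a}\equiv0$ mod $m$ for $1\le a\le d_i$ and all $i$. Then $t_i\mapsto w_i$ gives a R\'edei representation, $\mu_m(I)$ is defined, and $\mu_m(I)=\mu_m'(I)$.}
\pf Let $\alpha$ be the homomorphism $t_i\mapsto w_i$ on the free pro-$l$ group. Then $\theta(\alpha(y))$ is obtained from the Magnus expansion of $y$ by substituting $\theta(w_a)-1$ for $T_a$. Modulo $X_j$, a monomial $T_J$ survives only if $J$ is a rearrangement of a subsequence of $(i_1\cdots i_r)$ omitting the $j$-th entry. For $i=i_j$ or $i=i_n$, the multi-index $Ji$ is then a rearrangement of a proper subsequence of $I$. By Lemma 1.1.2 (1), $\alpha(y_{i_j})$ and $\alpha(y_{i_n})$ lie in $N_j$.

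Hence $\alpha(y_{i_n})\in Z$, and $\alpha(y_i)$ commutes with $w_i$ for every $i$. Also $w_i^{q_i-1}=1$, because $(\theta(w_i)-1)^{d_i+1}=0$. So $\alpha$ respects the relations and gives a R\'edei representation. Finally, the monomials of $\theta(w_a)-1$ have decreasing indices. So $X_1\cdots X_r$ arises only from $T_{i_1}\cdots T_{i_r}$, with coefficient $1$. \fin

\medskip
The binomial condition is automatic for distinct $i_1,\dots,i_r$. It also holds when $m=l$ and all $q_i\equiv1$ mod $l^e$ with $n\le l^e$, which is the range in [HM; Theorem 3.2.1].

\head{Example 4.1.3.} (1) For $m=l$, the group $G_2$ is the Heisenberg group of order $l^3$. Let $F=\Q(\zeta_3)$ and $m=3$. Let $\p_1,\p_2$ be generated by rational primes, with ${\rm N}\p_i\equiv1$ mod $9$ and trivial mutual cubic residue symbols. By [AMM; Theorem 5.11], there is a Heisenberg extension of degree $27$ ramified only at $\p_1$ and $\p_2$. Its group is generated by $\tau_1,\tau_2$, so it gives a R\'edei representation. The invariant $\mu_3(123)$ of [AMM] is the Magnus coefficient for $(12)$ of a word in the $\tau_i$ representing $\sigma_{\p_3}$. So it agrees with Definition 4.1.1.

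(2) R\'edei representations exist for every $r$ over any $F\ni\zeta_m$. Start with the trivial representation. For $i=1,\dots,r$, apply the $i$-move $\cor_{L/F}(\kappa_{u_i}x_i)$, where $u_i$ is given by Lemma 2.2.1 and is a local $m$-th power over $l\infty\p_1\cdots\p_{i-1}$. We may also prescribe unit classes for $u_i$ at finitely many other primes. As in the proof of Proposition 2.2.2, the move creates one ramified prime $\p_i$, with inertia generated by a conjugate of $x_i$. The final representation is surjective, so we can choose the $\tau_i$ with images $x_i$.

\head{4.2. The main theorem.} We keep the notation of Subsection 4.1.

\head{Theorem 4.2.1.} {\em Let $\rho$ be a R\'edei representation for $(i_1\cdots i_{n-1})$. There is an unlinked configuration $(P_1,\dots,P_{n-1})$ over $k$, with degrees bounded in terms of $m$ and $n$ alone, having the following property. For every prime $\p_{i_n}$ for which $\mu_m(I)$ is defined, we have $\mu_m(\sigma_{\p_{i_n}};Jn)=0$ for $|J|<n-1$, and}
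$$\mu_m(\sigma_{\p_{i_n}};12\cdots n)=-\mu_m(I).$$
{\em More precisely, for suitable meridians and a suitable path, $\mu_m(g;Jn)=\mu(J;\rho(g)^{-1})$ for all $g\in\Gal_k$ and all $J$.}
\pf Restrict $\rho$ to $\Gal_k$. The archimedean places of $k$ are complex. At a prime over some $\p_{i_j}$ with $j\le r$, a conjugate of the local representation satisfies Lemma 2.1.4 (2), because $\p_{i_j}$ splits completely in $k$. At the other primes Lemma 2.1.4 (1) applies. So $r$ moves suffice at every place. By Theorem 2.3.2, $\rho|_{\Gal_k}$ is null-homotopic, in a number of moves bounded in terms of $r$.

Theorems 3.1.1 and 3.2.1 now give the configuration, the bound on the degrees and the last assertion. If $\rho(g)\in Z$, then $\theta(\rho(g))-1$ is homogeneous of degree $r$ and has square zero. So $\mu(J;\rho(g)^{-1})=-\mu(J;\rho(g))$ for all $J$, and this vanishes for $|J|<r$. Take $g=\sigma_{\p_{i_n}}$. \fin

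\medskip
By Proposition 1.2.3, the displayed formula holds for every choice of coherent meridians and of the path. Together with Example 4.1.3 (1) and the equality $[\p_1,\p_2,\p_3]_3=\zeta_3^{\mu_3(123)}$ ([AMM; Definition 6.2, Theorem 6.3]), it gives the formula of [HM; Theorem 4.2.14] with no Diophantine assumption.

\head{Corollary 4.2.2.} {\em For every pair $\p_1,\p_2$ as in Example $4.1.3\ (1)$, there is an unlinked configuration $(P_1,P_2)$ over $\Q(\zeta_3)$, of absolutely bounded degrees, such that}
$$[\p_1,\p_2,\p_3]_3^{-1}=\zeta_3^{\mu_3(\sigma_{\p_3};123)}$$
{\em for every $\p_3$ for which the triple cubic residue symbol is defined.}

\head{Remark 4.2.3.} For $m=2$, the proof of Theorem 4.2.1 works with $k=F$ whenever $\rho$ sends each complex conjugation into some $N_i$. This is so for the R\'edei symbol over $\Q$: the field $\Q(\sqrt{p_1},\sqrt{p_2})$ is real, so complex conjugation maps into $[G_2,G_2]=Z$. For $n\ge4$ we do not know whether the configuration can always be taken over $\Q$.

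\head{4.3. Rational punctures.} Let $m=l$ be odd and $F=k\ni\zeta_l$. For distinct $a_1,a_2,\ldots\in k$, let $f_j(g)$ be the longitude at $a_j$ and $\mu_l(g;J)$ the Milnor numbers, as in [HM; Section 1]. By [HM; (1.1.5), Lemma 1.1.6, Proposition 1.2.4], we have $f_j(gh)=\Ih(g)(f_j(h))f_j(g)$ and
$$\lambda_{ij}:=\mu_l(\,\cdot\,;ij)=-\kappa_{a_j-a_i}=\lambda_{ji}\qquad(i\ne j),$$
and $\Ih(g)$ sends the Magnus variable $X_i$ to $X_i+\sum_{e\ne i}\lambda_{ei}(g)(X_eX_i-X_iX_e)$ modulo terms of degree $3$. Comparing coefficients of $X_1X_2$, we get for $j\ge3$
$$\begin{array}{l}\mu_l(gh;12j)-\mu_l(g;12j)-\mu_l(h;12j)\\ \qquad=\lambda_{1j}(h)\lambda_{2j}(g)+\lambda_{12}(g)\big(\lambda_{2j}(h)-\lambda_{1j}(h)\big).\end{array} \leqno{(4.3.1)}$$
The next theorem shows that the $P_i$ in Theorem 4.2.1 cannot in general be rational. This remains so if we allow a scalar factor, finitely many exceptions and congruence conditions on the last prime.

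\head{Theorem 4.3.2.} {\em Let $k=\Q(\zeta_5)$ and $m=5$. There are infinitely many pairs $(\p_1,\p_2)$ which admit a R\'edei representation and have the following property. Let $a_1,a_2,a_3\in k$ be distinct, let $c\in\mathbb{F}_5^\times$, and let $k'/k$ be finite abelian. Then for infinitely many primes $\p_3$ split completely in $k'$, both invariants below are defined and}
$$\mu_5(\sigma_{\p_3};123)\ne c\,\mu_5(123).$$
\pf The four primes of $k$ over $11$ have residue field $\mathbb{F}_{11}$. Label them ${\mathfrak q}_{e,e'}$ with $(e,e')\in\{(1,1),(1,-1),(2,2),(2,-2)\}$. Apply Example 4.1.3 (2) with $r=2$, and put $\pi_1:=u_1$ and $\pi_2:={\rm N}_{k(\sqrt[5]{\pi_1})/k}(u_2)$. Norms are surjective on units in an unramified local extension. So we can arrange that $\pi_1$ and $\pi_2$ equal $2^e$ and $2^{e'}$ at ${\mathfrak q}_{e,e'}$, up to fifth powers. The divisor of $\pi_i$ is $\p_i$ mod $5$, and $\mu(i;\rho(g))=\kappa_{\pi_i}(g)$. The $\p_i$ can avoid any finite set, so there are infinitely many such pairs.

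Enlarge $k'$ to contain fifth roots of the $\pi_i$ and of the $a_i-a_j$. Then both invariants are defined for almost all $\p_3$ split in $k'$. Suppose that equality holds for almost all of them. By Chebotarev's theorem, $\mu_5(g;123)=c\,\mu(12;\rho(g))$ on $\Gal_{k'}$, and in particular on commutators of $\Gal_k$. Put $u:=(a_3-a_1)/(a_2-a_1)$. By (4.3.1), the pairing $(g,h)\mapsto\mu_5([g,h];123)$ is the alternating form
$$(\lambda_{23}-\lambda_{12})\wedge(\lambda_{13}-\lambda_{12})=\kappa_{1-u}\wedge\kappa_u.$$
The pairing $(g,h)\mapsto\mu(12;\rho([g,h]))$ is $\kappa_{\pi_1}\wedge\kappa_{\pi_2}\ne0$. Hence $u$ and $1-u$ form a basis of the plane spanned by $\pi_1,\pi_2$ in $k^\times/k^{\times5}$.

The coordinates on this plane are the valuations at $\p_1$ and $\p_2$ mod $5$. At each of these primes, two of the three numbers $1,u,1-u$ have the same valuation. The two pairs are different, since the three classes are distinct. Dividing the relation $1-u-(1-u)=0$ by the member common to both pairs, we obtain
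$$b_0^5+\pi_1^{a}b_1^5+\pi_2^{a'}b_2^5=0\qquad(b_i\in k^\times,\ 1\le a,a'\le4).$$
Choose $e\in\{1,2\}$ with $ae\equiv\pm1$ mod $5$. Then choose $e'=\pm e$ so that $(ae,a'e')$ is congruent to $\pm(1,2)$ or $\pm(1,4)$ mod $5$. The fifth powers in $\mathbb{F}_{11}$ are $0$ and $\pm1$. Modulo ${\mathfrak q}_{e,e'}$, the three coefficients of the equation are, up to signs and order, $(1,2,4)$, $(1,3,5)$ or $(1,2,5)$. None of these triples satisfies a non-trivial relation mod $11$ with coefficients in $\{0,\pm1\}$. So the equation has no non-zero solution in the completion at ${\mathfrak q}_{e,e'}$, a contradiction. \fin

\medskip
For triple invariants, rational punctures do suffice if a single Milnor number is replaced by a linear combination.

\head{Proposition 4.3.3.} {\em Let $\rho:\Gal_k\to G_2$ be a R\'edei representation for $(12)$. There are distinct $a_1,\dots,a_s\in k$ and $c_j\in\mathbb{F}_l$ such that, for every $\p_3$ for which $\mu_l(123)$ is defined,}
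$$-\mu_l(123)=\mu_l(\sigma_{\p_3};1s)+\sum_{3\le j<s}c_j\,\mu_l(\sigma_{\p_3};12j).$$
\pf Write $\mu(i;\rho(g))=\kappa_{\pi_i}(g)$ with $\pi_i\in k^\times$, and put $\nu(g):=\mu(12;\rho(g)^{-1})$. Then $\nu(gh)-\nu(g)-\nu(h)=\kappa_{\pi_1}(h)\kappa_{\pi_2}(g)$, so the cup product of $\kappa_{\pi_1}$ and $\kappa_{\pi_2}$ vanishes. The Galois symbol $K_2(k)/l\to H^2(k,\mathbb{F}_l)$ is injective by Tate's theorem ([T]). Hence $\pi_1\otimes\pi_2=\sum_{3\le j<s}c_j\,a_j\otimes(1-a_j)$ in $(k^\times/k^{\times l})^{\otimes2}$, with distinct $a_j\ne0,1$. Put $a_1:=0$ and $a_2:=1$. By (4.3.1), $\nu-\sum c_j\,\mu_l(\,\cdot\,;12j)$ is a homomorphism. So it equals $-\kappa_{a_s}=\mu_l(\,\cdot\,;1s)$ for some new point $a_s$. Evaluate at $\sigma_{\p_3}$. \fin

\bigskip
{\small
\begin{flushleft}
{\bf References}\\
{[A]} F. Amano, On a certain nilpotent extension over $\Q$ of degree 64 and the 4-th multiple residue symbol, Tohoku Math. J. (2) {\bf 66} (2014), 501--522.\\
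{[AMM]} F. Amano, Y. Mizusawa, M. Morishita, On mod 3 triple Milnor invariants and triple cubic residue symbols in the Eisenstein number field, Res. Number Theory {\bf 4} (2018), Art. 7.\\
{[B]} E. V. Black, On semidirect products and the arithmetic lifting property, J. London Math. Soc. (2) {\bf 60} (1999), 677--688.\\
{[HM]} H. Hirano, M. Morishita, Arithmetic topology in Ihara theory II: Milnor invariants, dilogarithmic Heisenberg coverings and triple power residue symbols, J. Number Theory {\bf 198} (2019), 211--238; arXiv:1906.00627.\\
{[I]} Y. Ihara, Profinite braid groups, Galois representations and complex multiplications, Ann. of Math. (2) {\bf 123} (1986), 43--106.\\
{[KMT]} H. Kodani, M. Morishita, Y. Terashima, Arithmetic topology in Ihara theory, Publ. Res. Inst. Math. Sci. {\bf 53} (2017), 629--688.\\
{[Ko]} H. Koch, Galoissche Theorie der $p$-Erweiterungen, Springer, 1970.\\
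{[Mi1]} J. Milnor, Link groups, Ann. of Math. (2) {\bf 59} (1954), 177--195.\\
{[Mi2]} J. Milnor, Isotopy of links, in: Algebraic Geometry and Topology, Princeton Univ. Press, 1957, 280--306.\\
{[Mo1]} M. Morishita, Milnor invariants and Massey products for prime numbers, Compos. Math. {\bf 140} (2004), 69--83.\\
{[Mo2]} M. Morishita, Knots and Primes: An Introduction to Arithmetic Topology, Universitext, Springer, 2011.\\
{[NSW]} J. Neukirch, A. Schmidt, K. Wingberg, Cohomology of Number Fields, second edition, Grundlehren Math. Wiss. {\bf 323}, Springer, 2008.\\
{[PR]} T. P. Pollio, A. S. Rapinchuk, The multinorm principle for linearly disjoint Galois extensions, J. Number Theory {\bf 133} (2013), 802--821; arXiv:1203.0359.\\
{[R]} L. R\'edei, Ein neues zahlentheoretisches Symbol mit Anwendungen auf die Theorie der quadratischen Zahlk\"orper I, J. Reine Angew. Math. {\bf 180} (1939), 1--43.\\
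{[Sa]} D. J. Saltman, Generic Galois extensions and problems in field theory, Adv. Math. {\bf 43} (1982), 250--283.\\
{[Sh]} D. Shiraishi, On $\ell$-adic Galois polylogarithms and triple $\ell$-th power residue symbols, arXiv:1909.06705.\\
{[T]} J. Tate, Relations between $K_2$ and Galois cohomology, Invent. Math. {\bf 36} (1976), 257--274.
\end{flushleft}}

\end{document}
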